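\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ge}{\Gamma_\epsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\n}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Stability of Yang-Mills-Higgs solutions by inner variations]{Stability of $U(1)$ Yang-Mills-Higgs solutions in $\R^4$ by inner variations}
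\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu-Wei-Ye that the entire solutions of the $U(1)$ Yang-Mills-Higgs equation in $\R^4$ glued by Liu-Ma-Wei-Wu are stable and non-degenerate. The coupling constant is arbitrary. The Jacobi form of the underlying holomorphic curve is read off from the second inner variation of the energy, so neither the solution nor the linearized operator has to be expanded, and no eigenfunction is analyzed. We also repair one point of the original statement. The generator of dilations is not a kernel of the linearized operator, and we construct the kernel that takes its place.
\end{abstract}

\maketitle

\section{Introduction and statement of main result}

For a complex function $\psi$, a real one-form $A$ and a constant $\lambda>0$, the $U(1)$ Yang-Mills-Higgs functional is
\[
\mathcal E(\psi,A)=\int |\nabla_A\psi|^2+|F|^2+\frac\lambda4(1-|\psi|^2)^2,\qquad \nabla_A=d-iA,\quad F=dA .
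\]
Its critical points are closely related to minimal submanifolds of codimension two. In the self-dual case $\lambda=1$, Pigati-Stern \cite{PS} proved that their energy concentrates on stationary integral varifolds. Solutions concentrating on a prescribed submanifold were found by De Philippis-Pigati \cite{DP} and Badran-del Pino \cite{BdP}. Recently Badran \cite{Ba} showed that stable self-dual solutions in $\R^4$ with quadratic energy growth solve the first order vortex equations, and that every holomorphic curve of quadratic area growth is the zero set of such a solution. These equations are not available when $\lambda\ne1$.

For the Allen-Cahn equation, the Morse index of a solution has been compared with that of the limiting hypersurface in two ways. Del Pino-Kowalczyk-Wei \cite{dPKW} and Chodosh-Mantoulidis \cite{CM} bound the index of the solution from above by means of a refined expansion. Le \cite{Le} and Gaspar \cite{Ga} obtain the opposite inequality from the second inner variation, which requires much less information. Marx-Kuo \cite{MK} extended this second method to codimension two. We shall use inner variations for the upper bound.

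The Euler-Lagrange equation of $\mathcal E$ is
\begin{equation}\label{GL}
-\Delta_A\psi+\frac\lambda2(|\psi|^2-1)\psi=0,\qquad d^*dA=\Im(\bar\psi\nabla_A\psi).
\end{equation}
Identify $\R^4$ with $\C^2$ by $z_1=x_1+ix_2$, $z_2=x_3-ix_4$. The minimal surface of Arezzo-Pacard \cite{AP} is then $\Gamma=\{z_1z_2=\frac12\}$. For each small $\epsilon>0$, Liu-Ma-Wei-Wu \cite{LMWW} glued planar vortices along $\Ge=\epsilon^{-1}\Gamma$ into a solution $U_\epsilon$ of \eqref{GL}. Liu-Wei-Ye \cite[Theorem 1.1]{LWY} stated the following result, and we give a new proof of it.

\begin{theorem}\label{main}
Let $\lambda>0$. For all sufficiently small $\epsilon$, the solution $U_\epsilon$ is stable and non-degenerate.
\end{theorem}

Stability means that the second variation of $\mathcal E$ is nonnegative. Non-degeneracy means that, modulo gauge kernels, the bounded kernels of the linearized operator $L$ form a six-dimensional space with basis $Z_1,\dots,Z_6$. Here $Z_1,\dots,Z_4$ come from translations, $Z_6$ from the rotation $x\mapsto e^{it}x$, and $Z_5$ from changing the size of the neck of $\Ge$.

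The last of these needs a comment. In \cite{LWY}, $Z_5$ is the generator of the dilation $(\psi(tx),tA(tx))$, and it is used as a kernel of $L$. But the dilated pair solves the first equation of \eqref{GL} with $\lambda t^2$ in place of $\lambda$. So $L$ maps this generator to a pair with first component $\lambda(1-|\psi|^2)\psi\not\equiv0$. We construct the correct $Z_5$ as a limit of difference quotients of the family $U_\epsilon$, without assuming any regularity in $\epsilon$.

The proof in \cite{LWY} computes the terms of order $\epsilon^2$ in $L$, in Fermi coordinates and around an improved approximate solution, and then follows eigenfunctions as $\epsilon\to0$. We keep two ideas from \cite{LWY,dPKW}: variations are split along the normal planes, and the known kernels are used to exclude negative directions. The difference is that we split along the translation kernels of the exact solution. The part of a variation along these kernels is an inner variation by a vector field $X$. Every term of the quadratic form that involves $X$ then involves only $DX$, so its coefficients are needed only to leading order. This gives positivity on a subspace of codimension six, and the theorem follows by counting dimensions.

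Apart from standard elliptic theory, we use the stability of the planar vortex \cite{GS} and the existence of $U_\epsilon$ with the properties (H1) and (H2) below. As in \cite{LWY}, the gluing construction is taken as given. Our proof applies to any family, defined for all small $\epsilon$, that has these two properties.

Section 2 contains two estimates on $\Ge$, the description of $U_\epsilon$ and the gauge fixing. Section 3 relates $L$ to the Jacobi form. In Section 4 we prove Theorem \ref{main} and construct $Z_5$.

\section{Preliminaries}

The positive constants $C,c,\delta$ do not depend on $\epsilon$. We allow $\delta$ to decrease from line to line, so that powers of $r$ are absorbed by $e^{-\delta r}$. A quadratic form and its bilinear form are denoted by the same letter. Bilinear identities are used when one of the two arguments has compact support. We fix $\beta\in(1,2]$.

\subsection{The minimal submanifold $\Gamma$}
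Parametrize $\Ge$ by $\zeta=\tau+i\theta$ in the cylinder $\cC=\R\times\mathbb S^1$:
\[
y=\frac{(e^\zeta,e^{-\zeta})}{\sqrt2\,\epsilon},\qquad \rho:=\epsilon|y|=\sqrt{\cosh2\tau},\qquad
\bt=\frac{(e^\zeta,-e^{-\zeta})}{\sqrt2\,\rho},\qquad \n=\frac{(e^{-\bar\zeta},e^{\bar\zeta})}{\sqrt2\,\rho}.
\]
The induced metric is $\epsilon^{-2}\rho^2|d\zeta|^2$. The tangent plane and the normal plane $\cN_y$ are $\C\bt$ and $\C\n$. With $T=\tanh2\tau$ we have $T'=2\rho^{-4}$ and
\[
\n_\tau=-\rho^{-2}\bt,\qquad \n_\theta=-iT\n+i\rho^{-2}\bt .
\]
For a normal field $X$, let $DX$ be its derivative as an $\R^4$-valued map, extended by zero on $\cN_y$. The tangential part $(DX)^\top$ is symmetric and trace free, and $|(DX)^\top|^2=2\epsilon^2\rho^{-6}|X|^2$. In particular,
\begin{equation}\label{XDX}
|X|\le|y|^3|DX|.
\end{equation}
The Jacobi form is
\[
Q_\Gamma(X)=\int_{\Ge}|(DX)^\perp|^2-|(DX)^\top|^2 .
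\]
Let $N=\epsilon y^\perp=\n/\rho$, and write $X=hN=\varphi\n$. Put $\bar\partial=\partial_\tau+i\partial_\theta$ and $\partial=\partial_\tau-i\partial_\theta$. One integration by parts gives the classical formula for complex curves (cf.\ \cite{Si}):
\begin{equation}\label{dbar}
Q_\Gamma(X)=\int_\cC|\varphi_\tau|^2+|\varphi_\theta-iT\varphi|^2-T'|\varphi|^2=\int_\cC|\bar\partial\varphi+T\varphi|^2=\int_\cC\rho^{-2}|\bar\partial h|^2 .
\end{equation}
Expand $h=\sum h_k(\tau)e^{ik\theta}$ and define
\[
\ell(X)=(h_{-1}(0),h_0(0),h_1(0))\in\C^3 .
\]

\begin{lemma}\label{hardy}
If $X$ has compact support and $\ell(X)=0$, then $Q_\Gamma(X)\ge c\|DX\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $m_k=\|e^{-|\tau|}(h_k'-kh_k)\|_{L^2(\R)}$. By \eqref{dbar}, $\sum m_k^2\le CQ_\Gamma(X)$. Integrate $(e^{-k\tau}h_k)'$ from $0$ if $|k|\le1$, from $+\infty$ if $k\ge2$, and from $-\infty$ if $k\le-2$. In each case the Cauchy-Schwarz inequality gives $|h_k(\tau)|\le(1+|\tau|)^{1/2}e^{|\tau|}m_k$. Hence $\int_\cC\rho^{-6}|h|^2\le CQ_\Gamma(X)$. It remains to note that $\|DX\|_{L^2}^2=Q_\Gamma(X)+4\int_\cC\rho^{-6}|h|^2$.
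\end{proof}

The next estimate is needed only for $Z_5$. Its proof is the usual Fourier argument on a cylinder, as in \cite{LM}.

\begin{lemma}\label{dual}
Let $X=hN$ be smooth, with $\rho^\beta|X|$ bounded. Suppose that $|Q_\Gamma(X,Y)|\le\Lambda\|\rho^{-\beta}DY\|_{L^2}$ for all compactly supported normal fields $Y$. Then $\|h\|_{H^1(\cC)}\le C\Lambda$.
\end{lemma}

\begin{proof}
For real $a\notin\mathbb Z$, the operators $e^{a\tau}\partial e^{-a\tau}$ and $e^{a\tau}\bar\partial e^{-a\tau}$ are Fourier multipliers with symbols $i\xi-a\pm k$. So they are isomorphisms $H^{j+1}(\cC)\to H^j(\cC)$ for every integer $j$.

Let $\sigma=(\beta-1)/2$, $a=\pm(2+\sigma)$ and $p=\rho^{-2}\bar\partial h$. Since $\rho^\sigma h\in L^2(\cC)$, we have $e^{a\tau}p\in H^{-1}(\cC)$. For $Y=e^{a\tau}gN$,
\[
Q_\Gamma(X,Y)=-\Re\int_\cC e^{a\tau}(\partial p)\,\bar g,\qquad \|\rho^{-\beta}DY\|_{L^2}\le C\|g\|_{H^1(\cC)},
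\]
the second because $|a|\le1+\beta$. Thus $\|e^{a\tau}\partial p\|_{H^{-1}}\le C\Lambda$, and so $\|e^{a\tau}p\|_{L^2}\le C\Lambda$. The two signs together give $\|\rho^\sigma\bar\partial h\|_{L^2}\le C\Lambda$. The isomorphism for $\bar\partial$ with $a=\pm\sigma$ now gives $\|e^{\pm\sigma\tau}h\|_{H^1}\le C\Lambda$.
\end{proof}

\subsection{Vortex solutions}
Let
\[
r=\operatorname{dist}(x,\Ge),\qquad \kappa=\epsilon(1+\epsilon^2|x|^2)^{-\beta/2},\qquad \omega=\kappa e^{-\delta r}.
\]
The surface $\Gamma$ is embedded and asymptotic to two transverse planes, so the normal injectivity radius of $\Ge$ at $y$ is at least $c|y|$. Hence for small $\epsilon$ the discs
\[
D_y=\{y+\nu:\ \nu\in\cN_y,\ |\nu|<|y|^{1/2}\}
\]
foliate a tube $\Sigma$, in which $r=|\nu|$. On $D_y$ the function $\kappa$ is comparable to $\epsilon\rho^{-\beta}$. The second fundamental form is $O(\kappa)$, and $dx=(1+O(\kappa r))\,d\nu\,dy$. Let $\Sigma'\subset\Sigma$ be the set where $r\le\frac14|y|^{1/2}$. Outside $\Sigma'$ we have $\epsilon^{-1}+|x|\le Cr^2$, and therefore
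\begin{equation}\label{outer}
1\le C\kappa r^4\quad\text{outside }\Sigma' .
\end{equation}
Thus any term of size $e^{-\delta r}$ is $O(\omega)$ outside $\Sigma'$.

The planar vortex of degree one \cite{BC} is rotationally symmetric. Its modulus increases from $0$ to $1$, and its energy density decays exponentially. Let $V_y$ be its pull-back under the orthogonal projection onto $y+\cN_y$. Call two pairs \emph{close} on a set if, after a gauge transformation, their difference and each of its covariant derivatives are $O(\omega)$ there. We use only the following properties of $U=U_\epsilon=(\psi,A)$.
\begin{itemize}
\item[(H1)] $1-|\psi|^2$, $\nabla_A\psi$, $F$ and their covariant derivatives are $O(e^{-\delta r})$ in $\R^4$.
\item[(H2)] For each $y\in\Ge$, $U$ is close to $V_y$ within distance $4$ of $D_y$.
\end{itemize}
These hold with $\beta=2$ for the solutions of \cite{LMWW}, as described in \cite[Section 2]{LWY}. Indeed, $U_\epsilon$ is the planar vortex placed in the normal planes, with its center shifted by $O(\epsilon\rho^{-2})$, plus a remainder $O(\epsilon^2\rho^{-2}e^{-\delta r})$. Flattening $\Ge$ near $y$ costs $O(\epsilon\rho^{-3}e^{-\delta r})$, and the bounds on derivatives follow from interior elliptic estimates. Note that (H1) and (H2) imply $|\psi|\ge c$ for $r\ge\frac12$.

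\subsection{The linearized operator and gauge fixing}
For a pair $v=(\xi,B)$, put $\nabla v=(\nabla_A\xi,\nabla B)$, and define $H^1$ with this derivative. Let $Q(v)=\int\langle Lv,v\rangle$ be one half of the second variation of $\mathcal E$ at $U$. The gauge kernels $(i\gamma\psi,d\gamma)$ are annihilated by $L$. As in \cite{GS}, we set $Gv=\dv B-\Im(\bar\psi\xi)$ and integrate by parts to get
\[
\cQ(v):=Q(v)+\int(Gv)^2=\int|\nabla v|^2+\langle\cV v,v\rangle ,
\]
where
\[
\langle\cV v,v\rangle=4B\cdot\Im(\overline{\nabla_A\psi}\,\xi)+|\psi|^2|B|^2+\lambda(\Re\bar\psi\xi)^2+(\Im\bar\psi\xi)^2+\frac\lambda2(|\psi|^2-1)|\xi|^2 .
\]
By (H1), $\cV$ is bounded, and $\cV\ge c$ where $r$ is large. Let
\[
\cK=\{v\text{ bounded}:\ Lv=0,\ Gv=0\}.
\]
Its elements solve the elliptic system $\nabla^*\nabla v+\cV v=0$.

For a vector field $X$ on $\R^4$ define
\[
Z_X=(\nabla_A\psi(X),\ \iota_XF).
\]
This is the Lie derivative of $U$ along $X$ minus the gauge kernel with $\gamma=A(X)$. Hence $LZ_X=0$ if $X$ is a Killing field. The second equation in \eqref{GL} gives
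\begin{equation}\label{GZ}
GZ_X=\sum_{j,k}\partial_kX^jF_{jk}.
\end{equation}
So $Z_a\in\cK$ for each constant vector $a$. We let $Z_1,\dots,Z_4$ correspond to the coordinate vectors, and $Z_6=Z_{ix}$. Since $V_y$ is invariant along its axis, (H2) gives, for a unit vector $e$ tangent to $\Ge$ at $y$ and any constant vector $a$,
\begin{equation}\label{tang}
Z_e=O(\omega),\qquad \nabla_eZ_a=O(\omega|a|)\qquad\text{on }D_y .
\end{equation}

We shall use the following theorem of Gustafson-Sigal \cite[Theorem 1 and Sections 3--5]{GS}. \emph{For each $\lambda>0$, the form $\cQ$ of the planar vortex of degree one has kernel $\{Z_a:a\in\R^2\}$, and $\cQ(v)\ge c\|v\|_{L^2}^2$ on the orthogonal complement of this kernel.}

For the gauge fixing we need a barrier. Let $b=b_0-\eta(r)r^2$, where $\eta$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We have $\Delta r^2=4+O(\epsilon)$ for $r\le1$, and $|\psi|\ge c$ for $r\ge1$. So for a large constant $b_0$ we get $1\le b\le C$ and $-\Delta b+\frac12|\psi|^2b\ge1$. Consequently
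\begin{equation}\label{barrier}
\big(-\Delta+\tfrac12|\psi|^2\big)(b\mu)\ge\tfrac12\mu\quad\text{whenever }\mu>0\text{ and }|\nabla\mu|+|\Delta\mu|\le c\mu .
\end{equation}
Taking $\mu=1$, and a slowly growing exponential for uniqueness, we see that $-\Delta+|\psi|^2$ has a bounded inverse on $L^2$ and on $L^\infty$.

\begin{lemma}\label{gauge}
\textup{(i)} If $\cQ\ge0$ on $C_c^\infty$, then $Q\ge0$ on $H^1$.

\textup{(ii)} Each bounded solution of $Lv=0$ differs by a gauge kernel from a unique $\hat v\in\cK$. Moreover $|\hat v-v|\le C\sup|Gv|$.
\end{lemma}

\begin{proof}
If $(-\Delta+|\psi|^2)\gamma=Gv$, then $\hat v=v+(i\gamma\psi,d\gamma)$ satisfies $G\hat v=0$. For $v\in H^1$ there is a solution $\gamma\in H^2$, and $Q(v)=Q(\hat v)=\cQ(\hat v)$. This proves (i), by density.

If $v$ is bounded, then so is $\gamma_1=(1-\Delta)^{-1}Gv$, and we take $\gamma=\gamma_1+(-\Delta+|\psi|^2)^{-1}\big((1-|\psi|^2)\gamma_1\big)$. This $\gamma$ is bounded, and $d\gamma$ is uniformly locally in $L^2$ by Caccioppoli's inequality. Since $\hat v$ solves the elliptic system, it is bounded. A gauge kernel in $\cK$ has bounded $\gamma$ with $(-\Delta+|\psi|^2)\gamma=0$, so it vanishes. The last estimate follows from the $L^\infty$ bound for the inverse and the interior gradient estimate.
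\end{proof}

\section{Analysis of the linearized operator}

Let $\chi$ be a smooth function of $r/|y|^{1/2}$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$. Extend a normal field $X$ to $\R^4$ by $\bar X(y+\nu)=\chi X(y)$. We regard $DX$ as constant on each $D_y$ and zero outside $\Sigma$. The differential of $y+\nu\mapsto y$ is the tangential projection up to $O(\kappa r)$. Where $\chi\ne1$ we can use \eqref{XDX} and \eqref{outer}. This gives
\begin{equation}\label{ext}
D\bar X=DX+O\big(\kappa(1+r)^{10}|DX|\big).
\end{equation}

For the planar vortex, symmetry gives $\int_{\R^2}\langle Z_a,Z_{a'}\rangle=c_0\,a\cdot a'$ with $c_0>0$. Call a pair $w$ \emph{transversal} if
\begin{equation}\label{trans}
\int_{D_y}\chi\langle w,Z_a\rangle\,d\nu=0\qquad\text{for all }y\in\Ge,\ a\in\cN_y .
\end{equation}
By (H2), $\int_{D_y}\chi^2\langle Z_a,Z_{a'}\rangle=c_0\,a\cdot a'+O(\epsilon|a||a'|)$ on $\cN_y$. So every pair has a unique decomposition
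\[
v=Z_{\bar X}+w,\qquad w\text{ transversal},
\]
computed disc by disc. The map $v\mapsto w$ is bounded in $H^1$ and preserves compactness of the support. We set $\ell(v)=\ell(X)$ and
\[
\|(X,w)\|=\|DX\|_{L^2(\Ge)}+\|w\|_{H^1},\qquad |w|_1=|w|+|\nabla w| .
\]
All errors will be controlled by
\[
\cR(X,w;Y,u)=\int_{\R^4}\omega\,(|DX|+|w|_1)(|DY|+|u|_1).
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\cR(X,w;Y,u)\le C\epsilon\|(X,w)\|\big(\|\rho^{-\beta}DY\|_{L^2(\Ge)}+\|u\|_{H^1}\big).
\end{equation}

\begin{proposition}\label{split}
Let $X,Y$ be normal fields and $w,u$ transversal pairs, with $Y$ and $u$ compactly supported. Then
\[
\cQ(Z_{\bar X}+w,\,Z_{\bar Y}+u)=c_0Q_\Gamma(X,Y)+\cQ(w,u)+O\big(\cR(X,w;Y,u)\big).
\]
\end{proposition}

This is the sum of the next two lemmas. We first recall the inner variation formula. For a small $4\times4$ matrix $M$, put $P=(I+M)^{-1}$ and
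\[
\cF(M;\psi,A)=\Big(|(\nabla_A\psi)\circ P|^2+|P^*F|^2+\frac\lambda4(1-|\psi|^2)^2\Big)\det(I+M).
\]
If $X$ is a vector field on $\R^4$, a change of variables shows that the energy of the push-forward $(\mathrm{id}+X)_*(U+w)$ is $\int\cF(DX;U+w)$. The curve $t\mapsto(\mathrm{id}+tX)_*(U+tw)$ starts at the critical point $U$ with velocity $w-Z_X$, up to a gauge kernel. Hence, for compactly supported $X$ and $w$,
\begin{equation}\label{inner}
\frac12\frac{d^2}{dt^2}\Big|_{t=0}\int\cF(tDX;U+tw)=Q(Z_X-w).
\end{equation}

\begin{lemma}
$\cQ(Z_{\bar X},Z_{\bar Y})=c_0Q_\Gamma(X,Y)+O(\cR(X,0;Y,0))$.
\end{lemma}

\begin{proof}
By \eqref{GZ}, \eqref{tang} and \eqref{ext}, $GZ_{\bar X}=O(\omega|DX|)$, so we may replace $\cQ$ by $Q$. By \eqref{inner},
\[
Q(Z_{\bar X},Z_{\bar Y})=\int q(D\bar X,D\bar Y),
\]
where $q(M)$ is the quadratic term in the Taylor expansion of $M\mapsto\cF(M;U)$. Its coefficients are quadratic in $\nabla_A\psi$, $F$ and $1-|\psi|^2$. At the cost of $O(\cR)$ we may therefore replace $D\bar X,D\bar Y$ by $DX,DY$, the measure $dx$ by $d\nu\,dy$, the pair $U$ by $V_y$, and $D_y$ by the whole normal plane.

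It remains to compute $q(M)$ for $V_y$ and $M=DX(y)$. Let $e_1,e_2$ be an orthonormal tangent basis and let $\mathfrak e$ be the energy density of $V_y$. The matrix $P$ fixes $\cN_y$, and $Pe_k=e_k-Me_k+O(|M|^2)$. The fields $\nabla_A\psi$ and $F$ of $V_y$ vanish on tangent vectors. Also $\det(I+M)=1+\det M^\top=1-\frac12|M^\top|^2$, because the tangential part $M^\top$ is symmetric and trace free. Therefore
\[
q(M)=\sum_{k=1}^2|Z_{M^\perp e_k}|^2-\frac{\mathfrak e}2|M^\top|^2 .
\]
The planar vortex is critical under scaling, so $\int|F|^2=\int\frac\lambda4(1-|\psi|^2)^2$. Hence
\[
\int_{\R^2}\mathfrak e=\int_{\R^2}|\nabla_A\psi|^2+2|F|^2=2c_0 .
\]
The integral of $q(M)$ over the normal plane is thus $c_0(|M^\perp|^2-|M^\top|^2)$. Polarize and integrate over $\Ge$.
\end{proof}

\begin{lemma}
If $u$ is transversal, and $X$ or $u$ has compact support, then $\cQ(Z_{\bar X},u)=O(\cR(X,0;0,u))$.
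\end{lemma}

\begin{proof}
We have $Z_{\bar X}=\sum_{j=1}^4\bar X^jZ_j$ and $\cQ(Z_j,\bar X^ju)=0$. Subtracting, the terms with $\cV$ cancel:
\[
\cQ(Z_{\bar X},u)=\int\sum_{j,k}\partial_k\bar X^j\big(\langle Z_j,\nabla_ku\rangle-\langle\nabla_kZ_j,u\rangle\big).
\]
Replace $D\bar X$ by $DX$ and $dx$ by $d\nu\,dy$, as before. Then only derivatives in tangent directions occur. By \eqref{tang}, the second term is an admissible error, and so is the contribution of $(DX)^\top$ to the first. It suffices to show that, for unit vectors $e$ tangent and $a$ normal at $y$,
\[
\int_{D_y}\langle Z_a,\nabla_eu\rangle=O\Big(\int_{D_y}\omega|u|_1\Big).
\]
Move $y$ with velocity $e$, transport $a$ and $\nu$ by the normal connection, and differentiate \eqref{trans}. The point $y+\nu$ has velocity $e+O(\kappa r)$, and $a$ has velocity $O(\kappa)$. The functions $1-\chi$ and $\nabla\chi$ vanish in $\Sigma'$. So by \eqref{outer} and \eqref{tang}, every term other than $\int_{D_y}\langle Z_a,\nabla_eu\rangle$ has the required size.
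\end{proof}

\begin{lemma}\label{coer}
If $w\in H^1$ is transversal, then $\cQ(w)\ge c\|w\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Take functions $\eta_1,\eta_2$ of $r$ with $\eta_1^2+\eta_2^2=1$ and $|\nabla\eta_j|\le C/R$, such that $\eta_1=1$ for $r\le R$ and $\eta_1=0$ for $r\ge2R$. Then
\[
\cQ(w)\ge\cQ(\eta_1w)+\cQ(\eta_2w)-CR^{-2}\|w\|_{L^2}^2 .
\]
For large $R$, $\cQ(\eta_2w)\ge c\|\eta_2w\|_{L^2}^2$, since $\cV\ge c$ on the support of $\eta_2$.

In $\cQ(\eta_1w)$, discard the tangential derivatives and use (H2) on each disc. Up to $C_R\epsilon$ times the square of the $H^1$ norm on the disc, what remains is the planar form $\cQ$ of $(\xi,B^\perp)$ plus $\int|\nabla B^\top|^2+|\psi|^2|B^\top|^2$, where $\eta_1w=(\xi,B)$. The latter form is coercive on $H^1(\R^2)$. By \cite{GS} and the boundedness of $\cV$, the former is coercive on $H^1(\R^2)$ up to the squares of the projections onto its kernel. By \eqref{trans} and (H2), these projections are $O(e^{-\delta R}+\epsilon)\|w\|_{L^2(D_y)}$. Integrating over $\Ge$,
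\[
\cQ(\eta_1w)\ge c\|\eta_1w\|_{L^2}^2-C(e^{-\delta R}+\epsilon)\|w\|_{L^2}^2
\]
once $\epsilon$ is small in terms of $R$. Fixing $R$ large gives $\cQ(w)\ge c\|w\|_{L^2}^2$. The $H^1$ bound follows because $\cV$ is bounded.
\end{proof}

Combining Proposition \ref{split}, the estimate \eqref{CS} and Lemmas \ref{hardy} and \ref{coer}, we obtain the main estimate.

\begin{proposition}\label{positive}
Let $\epsilon$ be small. If $v=Z_{\bar X}+w$ is smooth and compactly supported, $w$ is transversal and $\ell(v)=0$, then $\cQ(v)\ge c\|(X,w)\|^2$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

We shall show that $\ell:\cK\to\C^3$ is an isomorphism of real vector spaces. Five kernels come from rigid motions. The sixth is provided by the next proposition, which is proved at the end of the section.

\begin{proposition}\label{sixth}
For small $\epsilon$, difference quotients of the family at $U_\epsilon$ converge, along a sequence and after a change of gauge and coordinates, to an element $Z_5\in\cK$ with $Z_5-Z_{\bar N}\in H^1$ and $\ell(Z_5)=(0,1,0)+O(\epsilon)$.
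\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $a=(a_1,a_2)\in\C^2$ we have $a^\perp=2^{-1/2}(a_1e^{-\zeta}+a_2e^\zeta)N$. So by \eqref{tang},
\[
\ell(Z_a)=2^{-1/2}(a_1,0,a_2)+O(\epsilon|a|).
\]
On $D_y$ we have $ix=\epsilon^{-1}iN+(iy)^\top+i\nu$. Since $|y|\kappa\le C$, \eqref{tang} and (H1) show that $Z_6-\epsilon^{-1}Z_{i\bar N}=O(1)$ in $\R^4$. By \eqref{GZ}, $GZ_6=O(1)$. Lemma \ref{gauge} then gives $\hat Z_6\in\cK$ with
\[
\ell(\epsilon\hat Z_6)=(0,i,0)+O(\epsilon).
\]
Together with Proposition \ref{sixth}, this shows that $\ell$ maps $Z_1,\dots,Z_5,\hat Z_6$ to a real basis of $\C^3$.

Let $Z\in\cK$. Where $r\ge C$ we have $\Delta|Z|^2\ge2\langle\cV Z,Z\rangle\ge c|Z|^2$. The maximum principle on the ball of radius $r(x)-C$ about $x$ gives $|Z|\le Ce^{-\delta r}\sup|Z|$. Hence $\int_{B_R}|Z|^2=O(R^2)$ as $R\to\infty$. Let $\eta_R$ equal $1$ on $B_R$ and $0$ outside $B_{R^2}$, with $|\nabla\eta_R|\le C/(|x|\log R)$. For $v\in C_c^\infty$ and large $R$, the equation for $Z$ gives
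\begin{equation}\label{log}
\cQ(v+\eta_RZ)=\cQ(v)+\int|\nabla\eta_R|^2|Z|^2=\cQ(v)+o(1),
\end{equation}
and $\ell(v+\eta_RZ)=\ell(v+Z)$.

Given $v\in C_c^\infty$, choose $Z\in\cK$ with $\ell(v+Z)=0$. By Proposition \ref{positive} and \eqref{log}, $\cQ(v)\ge0$. By Lemma \ref{gauge}(i), $U_\epsilon$ is stable.

Now let $Z=Z_{\bar X}+w\in\cK$ satisfy $\ell(Z)=0$. By Proposition \ref{positive} and \eqref{log} with $v=0$, the components $(X_R,w_R)$ of $\eta_RZ$ satisfy $\|(X_R,w_R)\|\to0$. On any compact set they equal $(X,w)$ for large $R$. So $w=0$ and $DX=0$, and $X=0$ by \eqref{XDX}. Thus $\ell$ is injective on $\cK$, and $Z_1,\dots,Z_5,\hat Z_6$ is a basis of $\cK$. By Lemma \ref{gauge}(ii), $U_\epsilon$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sixth}]
For $0<s\le1$ define $\epsilon'$ by $\epsilon'^{-2}=\epsilon^{-2}+2s/\epsilon$, and let $U'=(\psi',A')=U_{\epsilon'}$. We pull $U'$ back by a diffeomorphism that matches the cores of the two solutions, show that the difference has size $s$, and let $s\to0$. All constants are independent of $s$.

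\smallskip
\textit{Step 1: Choice of coordinates and gauge.}
For real $t$, the point $y+t\n$ lies on $\Gamma_{\epsilon'}$ exactly when $t\rho+\epsilon t^2/(2\rho^2)=s$. Hence $\Gamma_{\epsilon'}$ is the normal graph over $\Ge$ of a field $sN+O(\kappa)$, all of whose derivatives are $O(\kappa)$. In particular, the tangent planes at corresponding points make an angle $O(\kappa)$. Observe that pulling back by a map within $O(\kappa(1+r))$ of the identity, together with its derivatives, changes our pairs by $O(\omega)$ on balls of fixed radius. For large $r$ this follows from (H1) in the gauge $\psi>0$. So (H2), applied to both solutions, gives
\begin{equation}\label{shift}
U'(\,\cdot+sN(y))\text{ is close to }U\text{ on }B_3(x),\qquad x\in D_y\cap\Sigma' .
\end{equation}

Fix $\phi\in C_c^\infty(-1,\frac12)$ with $\phi\ge0$ and $\phi(0)>0$. The functions $\phi(|\psi|^2)$ and $\phi(|\psi'|^2)$ are supported in $\{r\le C\}$. Let $y+p(y)$ and $y+p'(y)$ be their barycenters on $D_y$. (Centers of normal slices are used in a similar way in \cite{DHP}.) Put $X=p'-p$. By \eqref{shift}, $X-sN$ and all derivatives of $X$ are $O(\kappa)$. In particular $|D\bar X|\le C\epsilon^{1/2}$, so $\Psi=\mathrm{id}+\bar X$ is a diffeomorphism. The pair $\Psi^*U'$ is close to $U$ on every ball $B_2(x)$. This follows from \eqref{shift} if $x\in\Sigma'$, and otherwise from (H1) and \eqref{outer} in the gauge $\psi>0$.

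These local gauges can be patched. Cover $\R^4$ by unit balls with bounded overlap, with a subordinate partition of unity $\vartheta_j$. Let $g_j$ be the $\mathbb S^1$-valued gauge transformations on the doubled balls. Suppose two of the unit balls meet. On the intersection of the doubled balls, comparing the connections gives $d(g_j\bar g_k)=O(\omega)$. Comparing the first components at a point with $r\ge\frac12$ then gives $g_j\bar g_k=1+O(\omega)$. So $\sum\vartheta_jg_j/|\sum\vartheta_jg_j|$ transforms $\Psi^*U'$ into $U+(\xi_0,B_0)$, where $(\xi_0,B_0)$ and its derivatives are $O(\omega)$ in $\R^4$.

Next we look for $\gamma$ such that
\[
w=(\xi,B):=(e^{i\gamma}(\psi+\xi_0)-\psi,\ B_0+d\gamma)
\]
satisfies $Gw=GZ_{\bar X}$. This is the equation
\[
-\Delta\gamma+|\psi|^2\sin\gamma=\dv B_0-GZ_{\bar X}-\Im(e^{i\gamma}\bar\psi\xi_0),
\]
whose right side is $O(\omega)$ uniformly in $\gamma$. Let $\mu$ be the mollification of $\omega$ at unit scale. It is comparable to $\omega$, and $|\nabla\mu|+|\Delta\mu|\le C(\delta+\epsilon)\mu$. For small $\delta$ and $\epsilon$, \eqref{barrier} shows that $\pm Cb\mu$ are a supersolution and a subsolution. So there is a solution $\gamma=O(\omega)$, and its derivatives are $O(\omega)$ by interior estimates.

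In summary, $\Psi_*(U+w)$ solves \eqref{GL}, and
\begin{equation}\label{apriori}
|X-sN|+|DX|\le C\kappa,\qquad |w|_1\le C\omega,\qquad Gv=0\ \text{ for }\ v:=Z_{\bar X}-w .
\end{equation}

\smallskip
\textit{Step 2: The equation for $v$.}
The first variation of $\int\cF(DX;U+w)$ in compactly supported directions vanishes both at $(0,0)$ and at $(\bar X,w)$, since both correspond to solutions. Subtract the two identities and apply Taylor's formula. The linear term is given by \eqref{inner}. Along the segment between the two points, the third derivatives of $\cF$ with respect to $(M,w,\nabla w)$ are bounded. Those containing at least two derivatives in $M$ are $O(e^{-\delta r})$, because $\cF$ is quadratic in $\nabla_A\psi$, $F$ and $1-|\psi|^2$. Since $Gv=0$, we obtain for compactly supported $Y$ and $u$
\begin{equation}\label{taylor}
|\cQ(v,Z_{\bar Y}+u)|\le C\int\big(e^{-\delta r}|D\bar X|^2+|D\bar X||w|_1+|w|_1^2\big)\big(|D\bar Y|+|u|_1\big).
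\end{equation}
By \eqref{ext} and \eqref{apriori}, the right side is at most $C\cR(X,w;Y,u)$.

\smallskip
\textit{Step 3: Comparison with the transversal decomposition.}
Write $v=Z_{\bar X_1}+w_1$ with $w_1$ transversal. Then $w=Z_{\bar X_2}-w_1$, where $X_2=X-X_1$. Since this is the decomposition of $w$, \eqref{apriori} gives $|X_2|+|DX_2|\le C\kappa$ and $|w_1|_1\le C\omega$. Thus $X_1-sN=O(\kappa)$. Also $m:=\|(X_1,w_1)\|$ is finite, because $\beta>1$. We claim that
\begin{equation}\label{equiv}
\|(X,w)\|\le Cm .
\end{equation}

By the choice of $X$, the functions $\phi(|\psi+\xi|^2)$ and $\phi(|\psi|^2)$ have the same barycenter on $D_y$. Their difference is $\Re(\bar k\xi)$, where
\[
k=2\int_0^1\phi'(|\psi+t\xi|^2)(\psi+t\xi)\,dt .
\]
The function $k$ is supported in $\{r\le C\}$, and $|k|+|\nabla_Ak|\le C$. Hence $\mathcal B_y(w)=0$, where $\mathcal B_y$ is the linear map
\[
\mathcal B_y(\tilde\xi,\tilde B)=\int_{D_y}(\nu-p(y))\Re(\bar k\tilde\xi)\,d\nu\in\cN_y .
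\]
Since $\xi=O(\epsilon)$, we have for $a\in\cN_y$
\[
\mathcal B_y(Z_a)=\int_{D_y}(\nu-p)\,\partial_a\big[\phi(|\psi|^2)\big]+O(\epsilon|a|)=-a\int_{D_y}\phi(|\psi|^2)+O(\epsilon|a|).
\]
So $a\mapsto\mathcal B_y(Z_a)$ is invertible, and its inverse is bounded in $C^1$ as a function of $y$. The identity $\mathcal B_y(Z_{\bar X_2})=\mathcal B_y(w_1)$ now gives $\|X_2\|_{H^1(\Ge)}\le C\|w_1\|_{H^1}$, and \eqref{equiv} follows.

\smallskip
\textit{Step 4: Conclusion.}
By Step 2, Proposition \ref{split}, \eqref{CS} and \eqref{equiv},
\[
|c_0Q_\Gamma(X_1,Y)+\cQ(w_1,u)|\le C\epsilon m\big(\|\rho^{-\beta}DY\|_{L^2}+\|u\|_{H^1}\big)
\]
for compactly supported $Y$ and $u$, with $u$ transversal. By density we may take $Y=0$ and $u=w_1$. Lemma \ref{coer} then gives $\|w_1\|_{H^1}\le C\epsilon m$. Next take $u=0$ and write $X_1-sN=hN$. By \eqref{dbar}, $Q_\Gamma(N,Y)=0$, so Lemma \ref{dual} gives $\|h\|_{H^1(\cC)}\le C\epsilon m$. Since $\|DN\|_{L^2}\le C$, we get $m\le Cs+C\epsilon m$. For small $\epsilon$ this yields
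\[
m\le Cs,\qquad \|w_1\|_{H^1}+\|h\|_{H^1(\cC)}\le C\epsilon s .
\]

It follows that $v/s-Z_{\bar N}=(Z_{\overline{hN}}+w_1)/s$ is bounded in $H^1$ as $s\to0$. By the trace theorem on $\cC$, $\ell(v/s)=(0,1,0)+O(\epsilon)$. Let $Z_5-Z_{\bar N}$ be a weak limit along a sequence $s\to0$. The map $\ell$ is an integral over a compact hypersurface, so it passes to the limit. So does the condition $Gv=0$. For fixed $u\in C_c^\infty$, \eqref{taylor} with $Y=0$ and \eqref{equiv} give $\cQ(v,u)=O(s^2)$. Hence $\cQ(Z_5,u)=0$, and $LZ_5=0$. Finally, $Z_5$ is uniformly locally in $L^2$, so it is bounded by elliptic regularity. Thus $Z_5\in\cK$.
\end{proof}

\end{document}
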